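\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage{mathtools,amssymb,times,enumitem}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\plov}{plov}
\DeclareMathOperator{\SL}{SL}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\N}{\mathsf{N}}

\title[Growth profiles and the second gap principle]{Growth profiles and the second gap principle for polynomial volume growth}
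\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a complex torus, the polynomial volume growth $\plov(f)$ of a zero-entropy automorphism is the sum of the squares of the sizes of its Jordan blocks.
We show that a substitute for the Jordan type, the growth profile, computes $\plov(f)$ exactly on every normal projective $d$-fold in arbitrary characteristic and on every compact K\"ahler $d$-fold.
From the constraints on this profile we deduce the Second Gap Principle conjectured by Hu and Jiang:
\[
\plov(f)=d^2\qquad\text{or}\qquad\plov(f)\le(d-1)^2+1 .
\]
For $d\le7$ we determine all values of $\plov$. They are the values attained on abelian varieties, which answers a question of Lin, Oguiso and Zhang in this range.
Finally, we construct unipotent Hodge--Lorentz packages whose growth is that of no complex torus. Thus the Hodge index theorem alone cannot force the torus pattern in general.
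\end{abstract}

\maketitle

\section{Introduction}

On a complex torus, the growth of a zero-entropy automorphism is read off from one partition of the dimension, its Jordan type.
A general variety carries no such linear model, and one would like to know how much of the pattern survives.
The extremal bounds do survive \cite{DLOZ22,HJ25,HJ26a,HJ26b}, but the possible exponents of volume growth have been listed only up to dimension four.
We identify the invariant that replaces the Jordan type, prove constraints on it in every dimension, and show that the Hodge index theorem cannot force it to be a Jordan type.

Throughout, $X$ is either a normal projective variety over an algebraically closed field of arbitrary characteristic, or a compact K\"ahler manifold, of dimension $d\ge2$.
Accordingly, $H$ is an ample class in $\N^1(X)_\bR$ or a K\"ahler class in $H^{1,1}(X,\bR)$.
An automorphism $f$ of $X$ has \emph{zero entropy} if $f^*$ is quasi-unipotent on this space.
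In that case
\[
\deg_1(f^n)\coloneqq(f^n)^*H\cdot H^{d-1}\asymp n^k
\]
for an even integer $k\ge0$.
The \emph{polynomial volume growth} of $f$, introduced in \cite{CPR21}, is
\[
\plov(f)\coloneqq\limsup_{n\to\infty}\frac{\log(\Delta_n^d)}{\log n},
\qquad
\Delta_n\coloneqq\sum_{m=0}^{n-1}(f^m)^*H .
\]
In the projective case, $\plov(f)+1$ is the Gelfand--Kirillov dimension of the associated twisted homogeneous coordinate ring \cite{Keeler00,LOZ25}.
If $X$ is a complex torus and $f^*|_{H^{1,0}}$ has Jordan blocks of sizes $k_1\ge\dots\ge k_r$, then
\begin{equation}\label{eq:torus}
k=2k_1-2,\qquad \plov(f)=k_1^2+\dots+k_r^2;
\end{equation}
see \cite{LOZ25}, and \cite{Hu24} for abelian varieties in arbitrary characteristic.

\subsection{Growth profiles and the second gap}

Our first main result computes $\plov(f)$ from a single intersection number and constrains its shape.

\begin{theorem}[Growth profile]\label{thm:profile}
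Let $f$ be a zero-entropy automorphism of $X$.
There are even integers $k=\kappa_1\ge\kappa_2\ge\dots\ge\kappa_d=0$, which do not depend on $H$ and do not change under positive iteration of $f$, such that
\[
\Delta_n^i\cdot H^{d-i}\asymp n^{\,i+\kappa_1+\dots+\kappa_i}\qquad(0\le i\le d).
\]
Set $\ell\coloneqq k/2+1$ and $m_j\coloneqq\#\{i:\kappa_i=2j\}$, so that
\begin{equation}\label{eq:plov}
\plov(f)=\sum_{j=0}^{\ell-1}(2j+1)\,m_j .
\end{equation}
Then the following hold.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item If $f^*=e^N$ with $N$ nilpotent, then $N^{\kappa_1}H\cdots N^{\kappa_d}H>0$, whereas
\[
N^{a_1}H\cdots N^{a_d}H=0\quad\text{if }\ a_1+\dots+a_i>\kappa_1+\dots+\kappa_i\ \text{ for some }i .
\]
In particular, $\kappa$ is the lexicographically largest sequence with nonzero intersection number.
\item For every $0\le j\le\ell-1$, one has $1\le m_j\le m_0$.
\end{enumerate}
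\end{theorem}

We call $(m_0,\dots,m_{\ell-1})$ the \emph{growth profile} of $f$.
If it is non-increasing, then it is the conjugate of a partition $k_1\ge\dots\ge k_r$ of $d$ with $k_1=\ell$, and \eqref{eq:plov} becomes \eqref{eq:torus}.
Assertion (2) is a weak form of this monotonicity.
It suffices to prove \cite[Conjecture~1.9]{HJ26a}.

\begin{corollary}[Second Gap Principle]\label{cor:gap}
Let $f$ be a zero-entropy automorphism of $X$.
Then either $k=2d-2$ and $\plov(f)=d^2$, or $k\le2d-4$ and
\[
\plov(f)\le(d-1)^2+1 .
\]
In the second case, equality holds if and only if $k=2d-4$.
\end{corollary}

\begin{remark}
Hu and Jiang proved the bounds
\[
d+\frac{k(k+2)}4\le\plov(f)\le\Bigl(\frac k2+1\Bigr)d
\]
in \cite{HJ26a} and \cite{HJ25}, respectively. Both are recovered here, by Theorem~\ref{thm:profile}(2) and Proposition~\ref{prop:leading}(5).
For $d\ge4$ and $k\le2d-4$ they obtained $\plov(f)\le d(d-2)+2\lfloor d/4\rfloor$, which gives Corollary~\ref{cor:gap} for $d\le7$ \cite[Theorem~1.3]{HJ26a}.

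The lexicographically largest sequence $\kappa$ already appears in their work, together with the positivity of its intersection number and the inequalities $m_j\ge1$. It is closely related to the dynamical filtrations of \cite{DLOZ22}.
There it gives a lower bound for $\plov(f)$.
The new points are that this lower bound is always an equality, that the vanishing holds in the dominance order, and that $m_j\le m_0$.
\end{remark}

\subsection{The values in low dimension}

Lin, Oguiso and Zhang asked whether every value of $\plov$ is attained on a torus of the same dimension \cite[Question~1.5(2)]{LOZ25}.

\begin{theorem}[Values in dimension at most seven]\label{thm:values}
Let $f$ be a zero-entropy automorphism of $X$.
If $d\le7$, then $\plov(f)=k_1^2+\dots+k_r^2$ for some partition $d=k_1+\dots+k_r$, and every such number occurs on a power of an elliptic curve.
If $d\le6$, then the growth profile of $f$ is non-increasing.
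In particular, the possible values in dimensions $5$, $6$ and $7$ are exactly
\[
\begin{array}{c|l}
d&\plov(f)\\\hline
5&5,\ 7,\ 9,\ 11,\ 13,\ 17,\ 25\\
6&6,\ 8,\ 10,\ 12,\ 14,\ 18,\ 20,\ 26,\ 36\\
7&7,\ 9,\ 11,\ 13,\ 15,\ 17,\ 19,\ 21,\ 25,\ 27,\ 29,\ 37,\ 49
\end{array}
\]
\end{theorem}

\begin{remark}
The corresponding lists are due to Artin--Van den Bergh \cite{AVdB90} for $d=2$, to Lin--Oguiso--Zhang \cite{LOZ25} for $d=3$, and to Hu--Jiang \cite{HJ26a} for $d=4$.
Adding $1$ to each entry gives the possible finite Gelfand--Kirillov dimensions of the twisted homogeneous coordinate rings above.
\end{remark}

\subsection{The reach of the Hodge index theorem}

All our arguments take place in the dynamical Hodge--Lorentz packages of \cite{HJ26b}. These retain only a positive cone, the intersection form, and the Hodge index theorem; see Definition~\ref{def:package}.
The same structure gives the sharp bounds for degree growth \cite{HJ26b,Hu26}, so one might hope that it forces the whole torus pattern.
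It does not.

\begin{theorem}[Packages of non-abelian type]\label{thm:exotic}
\leavevmode
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item There is a unipotent package of degree $4$ whose degree-growth exponents are
\[
(\mu_0,\dots,\mu_4)=(0,4,6,4,0).
\]
\item There is a unipotent package of degree $20$ with growth profile $(7,6,7)$. It has $k=4$ and $\plov=60$.
\end{enumerate}
\end{theorem}

For comparison, on a complex torus of dimension $4$, the condition $\mu_1=4$ forces the Jordan type $(3,1)$ and hence $\mu_2=4$.
On a complex torus of dimension $20$, the condition $k=4$ forces $\plov\le6\cdot3^2+2^2=58$.

\begin{remark}
The statement one would really like is \eqref{eq:torus} for every variety in every dimension. We do not prove it, and we do not settle the question of Lin--Oguiso--Zhang for $d\ge8$.
Nor do we claim that the packages of Theorem~\ref{thm:exotic} come from automorphisms.
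They show that a proof of \eqref{eq:torus} in general has to use geometry beyond the Hodge index theorem.
\end{remark}

\subsection{Proof strategy}

In Section~\ref{sec:descent} we cut a package with the limit direction $\theta$ of an orbit in the cone.
This lowers the degree by one.
A reverse Khovanskii--Teissier inequality shows that the cut deletes $\kappa_1$ and leaves the other $\kappa_i$ unchanged.
Hence every initial segment of a growth profile is again a growth profile.

Section~\ref{sec:leading} studies the top homogeneous part $\Psi$ of the mixed orbit polynomial.
It is invariant under diagonal translation.
Therefore the number of variables that can go to infinity together at the maximal rate is at most the number that can coincide without making $\Psi$ vanish. This is the inequality $m_j\le m_0$.

The form $\Psi$ also inherits the Lorentzian condition.
In Section~\ref{sec:forbidden} we show that the forms with profile $(2,1,1)$ depend on one parameter $\epsilon$, and that the Lorentzian condition forces $\epsilon\le1/5$.
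The smallest non-monotone profiles conflict with this bound or with its analogue for $(3,1,1)$.
Section~\ref{sec:applications} deduces the geometric statements.
Appendix~\ref{sec:exotic} proves Theorem~\ref{thm:exotic}, using the range $0<\epsilon\le1/5$ and a derivative of a power of a determinant in an indefinite direction.

\section{Unipotent packages and descent}\label{sec:descent}

\subsection{Packages and their growth exponents}

The following is the unipotent case of \cite[Definition~2.5]{HJ26b}. We allow degree one, and we ask that the cone be preserved in both directions.

\begin{definition}\label{def:package}
A \emph{unipotent package} of degree $d\ge1$ is a quadruple $(V,\cC,Q,N)$. Here $V$ is a finite-dimensional real vector space, $\cC\subset V$ is a nonempty open convex cone, $Q$ is a symmetric $d$-linear form, and $N$ is a nilpotent endomorphism of $V$, subject to the following conditions.
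\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $Q(v_1,\dots,v_d)>0$ for all $v_1,\dots,v_d\in\cC$.
\item If $d\ge2$, the bilinear form $Q(-,-,v_3,\dots,v_d)$ has positive index at most one for all $v_3,\dots,v_d\in\cC$.
\item $e^{tN}$ preserves $Q$ for all $t\in\bR$, and $e^N\cC=\cC$.
\end{enumerate}
\end{definition}

We write $v_1\cdots v_d$ for $Q(v_1,\dots,v_d)$.
By continuity, (ii) also holds for $v_3,\dots,v_d\in\overline\cC$.
Products of elements of $\overline\cC$ are nonnegative, so they are monotone in each factor for the order defined by $\overline\cC$.
Since $\cC$ is open, any $v,v'\in\cC$ are \emph{comparable}: $Cv-v'$ and $Cv'-v$ lie in $\cC$ for some $C>0$.
The same constant works for $e^{nN}v$ and $e^{nN}v'$, for all $n\in\bZ$.

\begin{lemma}\label{lem:lorentz}
Let $B$ be a symmetric bilinear form of positive index at most one, and let $v_1,v_2,\dots$ be vectors with $b_{ij}\coloneqq B(v_i,v_j)\ge0$ for all $i,j$. Then
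\begin{align}
b_{11}b_{23}&\le2\,b_{12}b_{13},\label{eq:rkt}\\
\sqrt{b_{13}b_{24}}&\le\sqrt{b_{12}b_{34}}+\sqrt{b_{14}b_{23}}.\label{eq:ptolemy}
\end{align}
\end{lemma}

\begin{proof}
Up to relabelling, \eqref{eq:ptolemy} is the Ptolemy inequality \cite[Theorem~2.10(2)]{HJ26b}.
Inequality \eqref{eq:rkt} is due to Xiao \cite[Remark~3.1]{Xiao15}. To prove it, we may assume $b_{11}=1$.
For $j=2,3$, write $v_j=b_{1j}v_1+v_j'$ with $v_j'\in v_1^\perp$.
The form $-B$ is positive semidefinite on $v_1^\perp$, and $-B(v_j',v_j')\le b_{1j}^2$.
By Cauchy--Schwarz, $b_{23}=b_{12}b_{13}+B(v_2',v_3')\le2b_{12}b_{13}$.
\end{proof}

Fix a unipotent package and $h\in\cC$. Set $h_t\coloneqq e^{tN}h$ and $\Delta_n\coloneqq h_0+\dots+h_{n-1}$. For $0\le i\le d$, set
\[
\Phi_i(t_1,\dots,t_i)\coloneqq h_{t_1}\cdots h_{t_i}\cdot h^{d-i},
\qquad
\sigma_i\coloneqq\deg\Phi_i ,
\]
where $\deg$ is the total degree.
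We write $\Phi\coloneqq\Phi_d$; this is the dynamical intersection polynomial of \cite{HJ26a}.
Put
\[
\kappa_i\coloneqq\sigma_i-\sigma_{i-1},\qquad k\coloneqq\kappa_1,\qquad\plov\coloneqq d+\sigma_d,\qquad\mu_i\coloneqq\deg\bigl(h_t^i\cdot h^{d-i}\bigr).
\]

\begin{lemma}\label{lem:sigma}
For every $0\le i\le d$, the integer $\sigma_i$ is even and independent of $h$, and
\[
\Delta_n^i\cdot h^{d-i}\asymp n^{i+\sigma_i}.
\]
In every monomial of $\Phi$, the sum of any $i$ of the exponents is at most $\sigma_i$.
\end{lemma}

\begin{proof}
The polynomial $\Phi_i$ is positive on $\bZ^i$.
Its top homogeneous part is therefore nonnegative on $\bZ^i$, and so on $\bR^i$.
Hence this part has even degree and positive integral over $[0,1]^i$.
The asymptotic formula follows by Riemann sums.

Let $v_1,\dots,v_d\in\cC$.
By comparability, the polynomial
\[
(e^{t_1N}v_1)\cdots(e^{t_iN}v_i)\cdot v_{i+1}\cdots v_d
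\]
lies between two positive multiples of $\Phi_i$ on $\bZ^i$, so its degree is $\sigma_i$.
This proves independence of $h$.
It also shows that $\Phi(t_1,\dots,t_i,n_{i+1},\dots,n_d)$ has degree $\sigma_i$ for all integers $n_{i+1},\dots,n_d$.
The last assertion follows from the Zariski density of $\bZ^{d-i}$ and the symmetry of $\Phi$.
\end{proof}

\subsection{The descent theorem}

The radical $\{v\in V:Q(v,-,\dots,-)=0\}$ is stable under $N$.
Dividing by it gives a unipotent package with the same polynomials $\Phi_i$.
So we assume that the radical is zero whenever we perform the following construction.

Let $d\ge2$, and let $p$ be the largest integer with $N^ph\neq0$. Then
\[
\theta\coloneqq\frac{N^ph}{p!}=\lim_{n\to+\infty}n^{-p}h_n\in\overline\cC,
\qquad N\theta=0 .
\]
We have $\theta\cdot v_2\cdots v_d>0$ for all $v_2,\dots,v_d\in\cC$.
Indeed, if one such product vanished, then all of them would vanish by comparability, and $\theta$ would lie in the radical.
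In particular, $p=\deg\Phi_1=k$.
Moreover,
\[
(V,\cC,Q',N),\qquad Q'\coloneqq Q(\theta,-,\dots,-),
\]
is a unipotent package of degree $d-1$.
We call it the \emph{descent}, and we mark its invariants with a prime.

\begin{theorem}[Descent]\label{thm:descent}
For every $0\le i\le d-1$, one has $\sigma_{i+1}=k+\sigma_i'$. Equivalently,
\[
(\kappa_1',\dots,\kappa_{d-1}')=(\kappa_2,\dots,\kappa_d).
\]
\end{theorem}

\begin{proof}
The coefficient of $t_{i+1}^k$ in $\Phi_{i+1}$ is $\Phi_i'$. Hence $\sigma_{i+1}\ge k+\sigma_i'$.

For the converse, consider
\[
r_i(n)\coloneqq\frac{\theta\cdot\Delta_n^i\cdot h^{d-1-i}}{\Delta_n^{i+1}\cdot h^{d-1-i}}
\asymp n^{\sigma_i'-\sigma_{i+1}-1},
\]
where the estimate is Lemma~\ref{lem:sigma}.
For $1\le i\le d-1$, let $B(x,y)\coloneqq x\cdot y\cdot\Delta_n^{i-1}\cdot h^{d-1-i}$.
Applying \eqref{eq:rkt} to $(\Delta_n,\theta,h)$ gives
\[
r_{i-1}(n)=\frac{B(\theta,h)}{B(\Delta_n,h)}\le2\,\frac{B(\Delta_n,\theta)}{B(\Delta_n,\Delta_n)}=2r_i(n).
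\]
Thus $r_i(n)\ge2^{-i}r_0(n)\asymp n^{-k-1}$, and so $\sigma_i'-\sigma_{i+1}\ge-k$.
\end{proof}

\begin{corollary}\label{cor:steps}
One has $\kappa_d=0$, and $\kappa_i-\kappa_{i+1}\in\{0,2\}$ for $1\le i\le d-1$.
\end{corollary}

\begin{proof}
In degree one, $Q(h_t)$ is constant, so $\kappa_1=0$.
By Theorem~\ref{thm:descent} and induction, it remains to show that $k'\in\{k,k-2\}$ when $d\ge2$.
Both $k$ and $k'$ are even, and $k'\le k$ because $N^{k+1}h=0$.

Suppose that $k'\le k-4$.
Let $B(x,y)\coloneqq x\cdot y\cdot h^{d-2}$ and $\xi\coloneqq N^{k-1}h$.
Since $B(\theta,h_t)$ has degree $k'$, we have $B(\theta,N^jh)=0$ for $j\ge k-2$.
So $B(h_t,h_t)$ has degree at most $2k-2$, and its coefficient of $t^{2k-2}$ is a positive multiple of $B(\xi,\xi)$.
This polynomial is positive on $\bZ$, whence $B(\xi,\xi)\ge0$.

As $B(\theta,h)>0$, we can choose $a\in\bR$ such that $\eta\coloneqq\xi-a\theta$ lies in $h^\perp$.
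Then $B(\eta,\eta)=B(\xi,\xi)\ge0$.
The form $B$ is negative semidefinite on $h^\perp$, so $\eta$ lies in the kernel of $B$.
The invariance of $Q$ now gives
\[
0=(d-1)B(\eta,Nh)=-N\eta\cdot h^{d-1}=-k!\,\theta\cdot h^{d-1}<0,
\]
a contradiction.
\end{proof}

\begin{definition}
Set $\ell\coloneqq k/2+1$ and $m_j\coloneqq\#\{i:\kappa_i=2j\}$.
The \emph{growth profile} of the package is $(m_0,\dots,m_{\ell-1})$.
\end{definition}

By Corollary~\ref{cor:steps}, all entries of the profile are positive. They add up to $d$, and $\plov=\sum_j(2j+1)m_j$.
By Theorem~\ref{thm:descent}, descent lowers the last entry by one, and removes it if it becomes zero.

\section{Leading forms and the second gap}\label{sec:leading}

\subsection{The leading form}

Let $\cP_k$ be the space of real polynomials of degree at most $k$ in one variable. We also view it as the space of binary forms of degree $k$, with its usual action of $\SL_2(\bR)$.
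For $t\in\bR$, let $\delta_t\in\cP_k^\vee$ be evaluation at $t$, that is, at the vector $(t,1)$.
Let $\delta_\infty=\lim_{t\to\infty}t^{-k}\delta_t$ be the coefficient of $t^k$, that is, evaluation at $(1,0)$.
Denote by $\cM_k\subset\cP_k^\vee$ the closed convex cone generated by the $\delta_t$.

The \emph{leading form} $\Psi$ of a unipotent package is the homogeneous part of $\Phi$ of degree $\sigma_d$.
It has degree at most $k$ in each variable.
It is therefore a symmetric $d$-linear form on $\cP_k^\vee$, with $\Psi(\delta_{t_1},\dots,\delta_{t_d})=\Psi(t_1,\dots,t_d)$.

\begin{proposition}\label{prop:leading}
The leading form has the following properties.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item It is symmetric, nonnegative on $\bR^d$, and invariant under diagonal translation.
\item If $d\ge2$, its coefficient of $t_1^k$ is the leading form $\Psi'$ of the descent. Its coefficient of $t_1^{\kappa_1}\cdots t_d^{\kappa_d}$ is positive.
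\item It vanishes to order at least $\kappa_{d-p+1}+\dots+\kappa_d$ along $t_1=\dots=t_p$.
\item For $\nu_3,\dots,\nu_d\in\cM_k$, the bilinear form $\Psi(-,-,\nu_3,\dots,\nu_d)$ has positive index at most one and is nonnegative on $\cM_k\times\cM_k$.
\item One has $2\sigma_d\le dk$. If equality holds, then $\Psi$ is invariant under $\SL_2(\bR)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The polynomial $\Phi$ is symmetric, positive on $\bZ^d$, and invariant under diagonal translation.

(2) The coefficient of $t_1^k$ in $\Phi$ is $\Phi'$, and $\sigma_d=k+\sigma_{d-1}'$ by Theorem~\ref{thm:descent}. This gives the first assertion. The second follows by induction.

(3) Put $o\coloneqq\sigma_d-\sigma_{d-p}$.
By Lemma~\ref{lem:sigma}, $\Psi$ lies in the ideal $(t_1,\dots,t_p)^o$.
Translating all variables by $-t_1$, we find that $\Psi\in(t_2-t_1,\dots,t_p-t_1)^o$.

(4) Nonnegativity follows from (1).
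For the index, we may assume by continuity that each $\nu_j=\sum_aw_{ja}\delta_{x_{ja}}$ is a nonempty finite sum with $w_{ja}>0$ and $x_{ja}$ rational.
The Gram matrix in the basis $\delta_0,\dots,\delta_k$ is then the limit of the matrices
\[
\Bigl(n^{-\sigma_d}\,h_{ns}\cdot h_{nt}\cdot\prod_{j=3}^d\sum_aw_{ja}h_{nx_{ja}}\Bigr)_{0\le s,t\le k},
\]
as $n\to\infty$ through common denominators of the $x_{ja}$.
Each of these matrices has at most one positive eigenvalue.

(5) In the representation $\cP_k^{\otimes d}$ of $\mathfrak{sl}_2$, the lowering operator is $\sum_i\partial/\partial t_i$, and a homogeneous polynomial of degree $\sigma$ has weight $2\sigma-dk$.
So $\Psi$ is a lowest weight vector.
Its weight is at most zero, and if the weight is zero, then $\Psi$ spans a trivial representation.
\end{proof}

\subsection{The first entry is the largest}

\begin{theorem}\label{thm:max}
The growth profile of a unipotent package satisfies $m_j\le m_0$ for every $j$.
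\end{theorem}

\begin{proof}
Let $j\ge1$.
After repeated descent, which changes neither $m_0$ nor $m_j$, we may assume that $k=2j$.
Put $r\coloneqq m_j$.
By Proposition~\ref{prop:leading}(2), the coefficient of $(t_1\cdots t_r)^k$ in $\Psi$ is nonzero.
Since no variable has degree larger than $k$, this is also the coefficient of $t^{rk}$ in $\Psi(t,\dots,t,t_{r+1},\dots,t_d)$.
So the latter polynomial is nonzero, and translation invariance gives
\[
\Psi(0,\dots,0,t_{r+1},\dots,t_d)\neq0 .
\]
Thus $\Phi$ has a monomial of degree $\sigma_d$ that involves at most $d-r$ variables.
Lemma~\ref{lem:sigma} gives $\sigma_d\le\sigma_{d-r}$.
Hence $\kappa_{d-r+1}=\dots=\kappa_d=0$, that is, $m_0\ge r$.
\end{proof}

\begin{corollary}\label{cor:abstract-gap}
For a unipotent package of degree $d\ge2$, either $\ell=d$ and $\plov=d^2$, or $e\coloneqq d-1-\ell$ is nonnegative and
\[
\plov\le(d-1)^2+1-e(e+1).
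\]
Equality holds when $e=0$.
\end{corollary}

\begin{proof}
The $\ell$ entries of the profile are positive and add up to $d$.
If $\ell=d$, they all equal one and $\plov=d^2$.
Otherwise some entry is at least two, and so $m_0\ge2$ by Theorem~\ref{thm:max}.
The profile is then obtained from $(2,1,\dots,1)$ by adding $e$ units, each of which contributes at most $2\ell-1$ to $\plov$. Therefore
\[
\plov\le\ell^2+1+e(2\ell-1)=(d-1)^2+1-e(e+1),
\]
with equality if $e=0$.
\end{proof}

\section{Forbidden profiles}\label{sec:forbidden}

The goal of this section is the following result.

\begin{theorem}\label{thm:forbidden}
No unipotent package has growth profile
\[
(2,1,2),\qquad(3,1,2),\qquad(2,1,1,2)\qquad\text{or}\qquad(2,1,1,1,2).
\]
\end{theorem}

These four sequences satisfy all the numerical constraints obtained so far. To exclude them we use the signature of the leading form itself.

\subsection{A pencil of quartic forms}

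On $\cP_4^\vee$ we use the coordinates $a_j(\nu)\coloneqq\nu(t^j)$ and the classical translation invariants
\[
q\coloneqq a_0a_2-a_1^2,\qquad
I\coloneqq a_0a_4-4a_1a_3+3a_2^2,\qquad
J\coloneqq\det(a_{i+j})_{0\le i,j\le2}.
\]
Write $t_{ij}\coloneqq t_i-t_j$. For $\nu=\sum_iw_i\delta_{t_i}$, the binomial and Cauchy--Binet formulas give
\begin{equation}\label{eq:qIJ}
q=\sum_{i<j}w_iw_jt_{ij}^2,\qquad
I=\sum_{i<j}w_iw_jt_{ij}^4,\qquad
J=\sum_{i<j<l}w_iw_jw_l\,t_{ij}^2t_{il}^2t_{jl}^2 .
\end{equation}
For $\epsilon\in\bR$, the coefficient of $w_1w_2w_3w_4$ in $(1-\epsilon)a_0J+\epsilon qI$ is
\[
G_\epsilon(t_1,t_2,t_3,t_4)\coloneqq(1-\epsilon)\sum_{i<j<l}t_{ij}^2t_{il}^2t_{jl}^2+\epsilon\sum_{i<j}t_{ij}^4\,t_{i'j'}^2,
\]
where $\{i',j'\}$ is the complement of $\{i,j\}$ in $\{1,2,3,4\}$.
We need two specializations. The first is
\begin{equation}\label{eq:G00}
G_\epsilon(s,t,0,0)=2s^2t^2\bigl((s-t)^2+2\epsilon st\bigr).
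\end{equation}
Together with translation invariance, it gives
\begin{equation}\label{eq:Gvalues}
\begin{gathered}
G_\epsilon(x,x,y,y)=4\epsilon(x-y)^6,\qquad G_\epsilon(0,-1,0,1)=2(4-2\epsilon),\\
G_\epsilon(\pm1,-1,0,1)=8(1+4\epsilon).
\end{gathered}
\end{equation}
For the second, put $u\coloneqq s^2-1$ and $v\coloneqq t^2-1$. At $(s,t,1,-1)$, the two sums in $G_\epsilon$ expand to
\begin{gather*}
2uv(u+v)+8(u^2+v^2)-4uv-4st\,uv,\\
2uv(u+v)+8(u^2+v^2)+56uv+96(u+v)+128-32st\,(u+v+4).
\end{gather*}
Hence, in the basis $(1,u,u^2;\,s,su)$ of $\cP_4$, the coefficient matrix of $G_\epsilon(s,t,1,-1)$ is
\begin{equation}\label{eq:matrix}
\begin{pmatrix}128\epsilon&96\epsilon&8\\96\epsilon&60\epsilon-4&2\\8&2&0\end{pmatrix}
\oplus
\begin{pmatrix}-128\epsilon&-32\epsilon\\-32\epsilon&-4(1-\epsilon)\end{pmatrix}.
\end{equation}
This is the Gram matrix of $G_\epsilon(-,-,\delta_1,\delta_{-1})$ in the dual basis.
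The first block has determinant $256(1-5\epsilon)$.
Its first and third rows and columns form a hyperbolic plane, so it has positive index one if and only if this determinant is nonnegative.
The second block is negative semidefinite exactly when $0\le\epsilon\le1/3$.
Therefore
\begin{equation}\label{eq:range}
\text{the matrix \eqref{eq:matrix} has positive index at most one}\iff0\le\epsilon\le\tfrac15 .
\end{equation}

\begin{lemma}\label{lem:pencil}
Up to a positive factor, the following hold.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item A package with profile $(2,1,1)$ has leading form $G_\epsilon$ with $0\le\epsilon\le1/5$.
\item A package with profile $(3,1,1)$ has leading form
\[
\widetilde G_\epsilon(t_1,\dots,t_5)\coloneqq\sum_{i=1}^5G_\epsilon(t_1,\dots,\widehat{t_i},\dots,t_5)
\]
with $\epsilon\le49/157$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $k=4$, $\sigma_d=6$ and $d\in\{4,5\}$.
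The polynomial $F(\nu)\coloneqq\Psi(\nu,\dots,\nu)$ in $a_0,\dots,a_4$ is translation invariant and homogeneous of degree $d$. It has weight $6$ when $a_j$ is given weight $j$.
Its restriction to the slice $\{a_0=1,\ a_1=0\}$ thus lies in the span of $a_2a_4$, $a_3^2$ and $a_2^3$.
The restrictions of $J$, $qI$ and $q^3$ are
\[
a_2a_4-a_3^2-a_2^3,\qquad a_2a_4+3a_2^3,\qquad a_2^3,
\]
and they form a basis of this span.
Every $\nu$ with $a_0\ne0$ can be moved into the slice by scaling and translation. So
\[
F=x\,a_0^{d-3}J+y\,a_0^{d-4}qI+z\,a_0^{d-6}q^3
\]
for some $x,y,z\in\bR$.
Since $F$ is a polynomial and $a_0\nmid q$, we have $z=0$.
The coefficient $x+y$ of $a_0^{d-2}a_2a_4$ is positive by Proposition~\ref{prop:leading}(2), so we may normalize $(x,y)=(1-\epsilon,\epsilon)$.
Now $d!\,\Psi(t_1,\dots,t_d)$ is the coefficient of $w_1\cdots w_d$ in $F(\sum_iw_i\delta_{t_i})$.
This coefficient is $G_\epsilon$ for $d=4$ and $\widetilde G_\epsilon$ for $d=5$.
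Assertion (1) follows from \eqref{eq:range} and Proposition~\ref{prop:leading}(4).

For (2), freeze the arguments $\delta_1$, $\delta_{-1}$ and $\delta_1+\delta_{-1}$. The resulting bilinear form is
\[
4G_\epsilon(s,t,1,-1)+\bigl[G_\epsilon(s,t,1,1)+G_\epsilon(s,t,-1,-1)\bigr]+g(s)+g(t),
\]
where
\[
g(s)\coloneqq G_\epsilon(s,1,1,-1)+G_\epsilon(s,-1,1,-1)=16u^2+192\epsilon u+256\epsilon .
\]
By \eqref{eq:G00}, the part of the bracket that is even in both $s$ and $t$ equals
\[
4\bigl(uv(u+v)+2(u^2+v^2)+(18\epsilon-2)uv+24\epsilon(u+v)+32\epsilon\bigr).
\]
So the block of the coefficient matrix indexed by $(1,u,u^2)$ is four times
\[
\begin{pmatrix}288\epsilon&168\epsilon&14\\168\epsilon&78\epsilon-6&3\\14&3&0\end{pmatrix}.
\]
This matrix contains a hyperbolic plane and has determinant $24(49-157\epsilon)$.
By Proposition~\ref{prop:leading}(4), the determinant is nonnegative.
\end{proof}

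\subsection{Proof of Theorem~\ref{thm:forbidden}}

We denote the leading forms of the successive descents by $\Psi'$, $\Psi''$ and $\Psi'''$.

\begin{proof}[The profiles $(2,1,2)$ and $(3,1,2)$]
The polynomial $\Psi(r,s,t,0,\dots,0)$ is symmetric and homogeneous of degree $10$, and it has degree at most $4$ in each variable.
By Proposition~\ref{prop:leading}(2), it is a positive multiple of
\[
(rst)^2\bigl(r^2s^2+r^2t^2+s^2t^2-\beta\,rst(r+s+t)\bigr)
\]
for some $\beta\in\bR$.
Nonnegativity at $r=s=t=1$ gives $\beta\le1$.
Taking the coefficient of $r^4$, we see that $\Psi'(s,t,0,\dots,0)$ is a positive multiple of $s^2t^2(s^2+t^2-\beta st)$.

The descent has profile $(2,1,1)$ or $(3,1,1)$. Let $\epsilon$ be its parameter in Lemma~\ref{lem:pencil}.
Since $\widetilde G_\epsilon(s,t,0,0,0)=3G_\epsilon(s,t,0,0)$, formula \eqref{eq:G00} gives $\beta=2-2\epsilon$ in both cases.
Thus $\epsilon\ge1/2$, which contradicts Lemma~\ref{lem:pencil}.
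\end{proof}

\begin{proof}[The profile $(2,1,1,2)$]
Here $d=k=6$ and $\sigma_d=18$.
By Proposition~\ref{prop:leading}(5), $\Psi$ is an $\SL_2(\bR)$-invariant function of six vectors in $\bR^2$, homogeneous of degree $6$ in each.
By Lemma~\ref{lem:pencil}, we may assume that $\Psi(\delta_\infty,\delta_\infty,-)=\Psi''=G_\epsilon$ with $\epsilon\le1/5$.
Consider
\[
p_1=(1,0),\qquad p_2=\tfrac1{\sqrt2}(1,1),\qquad p_3=(0,1),\qquad p_4=\tfrac1{\sqrt2}(-1,1),
\]
and set $b_{ij}\coloneqq\Psi(p_i,p_j,p_1,p_2,p_3,p_4)$.
The rotation by $\pi/4$ permutes these four vectors cyclically up to sign.
Hence $b_{13}=b_{24}$ and $b_{12}=b_{23}=b_{34}=b_{14}$.
By Proposition~\ref{prop:leading}(4), we may apply \eqref{eq:ptolemy}, which gives $b_{13}\le2b_{12}$.
On the other hand, \eqref{eq:Gvalues} gives
\[
b_{13}=2^{-6}G_\epsilon(0,-1,0,1)=2^{-5}(4-2\epsilon),\qquad
b_{12}=2^{-9}G_\epsilon(1,-1,0,1)=2^{-6}(1+4\epsilon).
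\]
So $4-2\epsilon\le1+4\epsilon$, that is, $\epsilon\ge1/2$. This is a contradiction.
\end{proof}

\begin{proof}[The profile $(2,1,1,1,2)$]
Here $d=7$, $k=8$ and $\sigma_d=28$, so $\Psi$ is again $\SL_2(\bR)$-invariant.
By Proposition~\ref{prop:leading}(3), it vanishes to order at least $2$ where three variables coincide, and to order at least $6$ where four coincide.
The second descent has profile $(2,1,1,1)$.
We may assume that the coefficient $\Psi'''$ of $t_1^6$ in $\Psi''$ is $G_\epsilon$, with $0\le\epsilon\le1/5$.

For $x,y\in\bR^2$, write $[xy]$ for their determinant. The vanishing orders give
\[
\Psi(x,x,y,y,z,z,w)=[xy]^6[xz]^6[yz]^6\,[xw]^2[yw]^2[zw]^2\,R(x,y,z,w),
\]
where $R$ is $\SL_2(\bR)$-invariant, of degree $2$ in each vector, and symmetric in $x,y,z$.
The matrix $\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$ permutes $(0,1)$, $(1,1)$, $(1,0)$ cyclically up to sign.
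So the binary quadratic form $R(0,1,\infty,w)$ is invariant under this matrix, and is therefore equal to $c\,(w^2-w+1)$ for some $c\in\bR$.
By translation invariance and homogeneity,
\begin{equation}\label{eq:double}
\Psi''(x,x,y,y,w)=c\,(x-y)^6(w-x)^2(w-y)^2\,(x^2+y^2+w^2-xy-xw-yw)
\end{equation}
for $x,y,w\in\bR$.
Comparing the coefficient of $w^6$ with \eqref{eq:Gvalues} gives $c=4\epsilon$.

Suppose first that $\epsilon>0$.
Apply \eqref{eq:ptolemy} to the form $\Psi''(-,-,\delta_{-1},\delta_0,\delta_1)$ on $\cP_6^\vee$ and the vectors $\delta_{-1},\delta_0,\delta_1,\delta_\infty$, in this order.
By \eqref{eq:double} and \eqref{eq:Gvalues},
\[
b_{13}=192c,\qquad b_{12}=b_{23}=12c,\qquad b_{24}=2(4-2\epsilon),\qquad b_{14}=b_{34}=8(1+4\epsilon).
\]
We obtain $384c\,(4-2\epsilon)\le384c\,(1+4\epsilon)$. So $\epsilon\ge1/2$, a contradiction.

Suppose now that $\epsilon=0$.
Then $R(0,1,\infty,w)=0$, and hence $R=0$ by invariance and homogeneity.
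Consequently, $\Psi(x,x,y,y,w_1,w_2,w_3)$ vanishes when $w_i=w_j$. By symmetry it is divisible by $(w_i-w_j)^2$.
It has degree at most $8$ in each $w_i$, and it is translation invariant and homogeneous of degree $28$. Therefore
\[
\Psi(x,x,y,y,w_1,w_2,w_3)=c'(x-y)^{10}\prod_i(w_i-x)^2(w_i-y)^2\prod_{i<j}(w_i-w_j)^2 .
\]
At $x=0$, the coefficient of $y^{16}$ is $\Psi''(0,0,w_1,w_2,w_3)$, which is nonzero by Proposition~\ref{prop:leading}(2). So $c'>0$.
It follows that there is a constant $C>0$ with
\[
\Psi(i,j,1,2,3,4,5)=C\,(i-j)^8\qquad(1\le i<j\le4).
\]
Now \eqref{eq:ptolemy} reads $2^4\cdot2^4\le1+3^4$, which is false.
\end{proof}

\section{Applications to algebraic dynamics}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:profile} and Corollary~\ref{cor:gap}]
Let $V$ be $\N^1(X)_\bR$ or $H^{1,1}(X,\bR)$, let $\cC$ be the ample or K\"ahler cone, and let $Q$ be the intersection form.
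Choose $r\ge1$ such that $(f^r)^*=e^N$ on $V$ with $N$ nilpotent.
By the mixed Hodge index theorem, $(V,\cC,Q,N)$ is a unipotent package; see \cite[Lemma~2.2 and Example~2.6]{HJ26b}.
We have
\[
\Delta_{rn}=\sum_{m=0}^{n-1}e^{mN}\Delta_r,
\]
and $\Delta_r$ is comparable with $H$.
Moreover, $\Delta_n^i\cdot H^{d-i}$ is non-decreasing in $n$.
So Lemma~\ref{lem:sigma} gives $\Delta_n^i\cdot H^{d-i}\asymp n^{i+\sigma_i}$.
In particular, the $\kappa_i$ depend neither on $H$ nor on $r$, and they do not change under iteration.
Since $H,f^*H,\dots,(f^{r-1})^*H$ are comparable, we also have $\deg_1(f^n)\asymp n^{\kappa_1}$.
The $\kappa_i$ are even and non-increasing, with $\kappa_d=0$, by Corollary~\ref{cor:steps}.

The coefficient of $t_1^{a_1}\cdots t_d^{a_d}$ in $\Phi$ is a positive multiple of $N^{a_1}H\cdots N^{a_d}H$.
Hence assertion (1) of Theorem~\ref{thm:profile} follows from Proposition~\ref{prop:leading}(2) and Lemma~\ref{lem:sigma}.
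Assertion (2) follows from Corollary~\ref{cor:steps} and Theorem~\ref{thm:max}.
Corollary~\ref{cor:gap} follows from Corollary~\ref{cor:abstract-gap}, because $e=0$ means $k=2d-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
If the profile is non-increasing, let $(k_1,\dots,k_r)$ be the conjugate partition. Then
\[
\plov(f)=\sum_{i=1}^r\sum_{j=0}^{k_i-1}(2j+1)=\sum_{i=1}^rk_i^2 .
\]
Otherwise, let $j$ be the least index with $m_j>m_{j-1}$.
By repeated descent, there is a unipotent package with profile $(m_0,\dots,m_{j-1},m_{j-1}+1)$.
Theorem~\ref{thm:max} gives $m_0\ge m_{j-1}+1$, so $j\ge2$.
If $m_{j-1}\ge2$, then $d\ge3+2+3=8$. Hence $m_{j-1}=1$.
The sequences of this shape with sum at most $7$ are
\[
(2,1,2),\ \ (3,1,2),\ \ (2,1,1,2),\ \ (2,1,1,1,2),\ \ (4,1,2),\ \ (3,1,1,2),\ \ (2,2,1,2).
\]
Theorem~\ref{thm:forbidden} excludes the first four.
Each of the last three has sum $7$. So $d=7$, and the sequence is the whole profile of $f$.
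The corresponding values of $\plov(f)$ are
\[
17=3^2+2^2+2^2,\qquad25=4^2+3^2,\qquad27=5^2+1^2+1^2,
\]
which come from partitions of $7$.

Conversely, let $E$ be an elliptic curve.
A unipotent Jordan block of size $k_i$ acts on $E^{k_i}$ with $\deg_1\asymp n^{2k_i-2}$ by \cite[Theorem~A.1]{HJ26b}, and hence with $\plov=k_i^2$.
For a product of automorphisms, $\Delta_n^d$ is a constant multiple of the product of the corresponding numbers on the factors.
So the product automorphism of $E^d$ has $\plov=\sum_ik_i^2$.
\end{proof}

\appendix

\section{Packages of non-abelian type}\label{sec:exotic}

Both examples of Theorem~\ref{thm:exotic} live on $V\coloneqq\cP_4^\vee$.
Let $N$ be the transpose of $d/dt$, so that $e^{tN}\delta_s=\delta_{s+t}$.
Let $\cC$ be the set of finite sums $\sum_iw_i\delta_{t_i}$ with all $w_i>0$ and with at least five distinct points $t_i\in\bR$.
Any five distinct $\delta_t$ form a basis of $V$. So $\cC$ is an open convex cone, and $e^N\cC=\cC$.

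Let $G(t_1,\dots,t_d)$ be a symmetric, homogeneous, translation-invariant polynomial of degree at most $4$ in each variable.
It defines a $d$-linear form on $V$ that satisfies condition (iii) of Definition~\ref{def:package}.
If $h\in\cC$ has total mass one, then $\Phi$ is an average of translates of $G$, so its top homogeneous part is $G$.
In each example it thus remains to check (i) and (ii).

\begin{proof}[Proof of Theorem~\ref{thm:exotic}(1)]
Take $G=G_\epsilon$ with $0<\epsilon\le1/5$.
This polynomial is nonnegative, and by \eqref{eq:G00} it vanishes if three variables coincide.
It is positive otherwise, by its definition and \eqref{eq:Gvalues}.
This gives (i).

For (ii) we use two results of Br\"and\'en and Huh \cite[Theorem~2.25 and Corollary~2.11]{BH20}.
First, a homogeneous polynomial of degree $d$ with nonnegative coefficients is Lorentzian if and only if its support is M-convex and each of its partial derivatives of order $d-2$ is a quadratic form of positive index at most one.
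Second, the derivative of a Lorentzian polynomial in a direction with nonnegative coordinates is Lorentzian.

Fix distinct points $x_1,\dots,x_p\in\bR$ with $p\ge5$, and set
\[
P(w_1,\dots,w_p)\coloneqq G(\nu,\nu,\nu,\nu),\qquad\nu=\sum_iw_i\delta_{x_i}.
\]
The support of $P$ is $\{\alpha\in\bZ_{\ge0}^p:|\alpha|=4,\ \alpha_i\le2\text{ for all }i\}$, which is M-convex.
Its second partial derivatives are positive multiples of pullbacks of the forms $G(-,-,\delta_{x_i},\delta_{x_j})$.
For $i\ne j$, an affine change of variable moves $(x_i,x_j)$ to $(1,-1)$, so these forms have positive index at most one by \eqref{eq:range}.
The case $i=j$ follows by passing to a limit.
Thus $P$ is Lorentzian.
Given $\nu_3,\nu_4\in\cC$, choose the $x_i$ to include all points that occur in them, and differentiate $P$ in these two directions.
Since the $\delta_{x_i}$ span $V$, we obtain (ii).

Finally, $G$ has degree $4$ in each variable, so $\mu_1=4$.
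By translation invariance, $\mu_3=4$ and $\mu_0=\mu_4=0$.
Since $G(t,t,0,0)=4\epsilon t^6$, we have $\mu_2=6$.
\end{proof}

For the second example, call a form $F$ of degree $e$ on $V$ \emph{admissible} if the coefficient of $w_1\cdots w_e$ in $F(\sum_iw_i\delta_{t_i})$ is nonnegative for all $t_1,\dots,t_e\in\bR$.
The polarization of an admissible form is nonnegative on $\cC^e$, and products of admissible forms are admissible.
By \eqref{eq:qIJ}, $I$ and $J$ are admissible, and their polarizations are positive on $\cC$.

\begin{lemma}\label{lem:admissible}
The form $5I^3-4J^2$ is admissible.
\end{lemma}

\begin{proof}
For each of the $15$ perfect matchings $M$ of $\{1,\dots,6\}$, put $x_M\coloneqq\prod_{\{i,j\}\in M}t_{ij}^2$.
For each of the $10$ splittings $S$ of $\{1,\dots,6\}$ into two triples, let $y_S$ be the absolute value of the product of the two Vandermonde determinants.
By \eqref{eq:qIJ}, the coefficient in question is
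\[
30\sum_Mx_M^2-8\sum_Sy_S^2 .
\]
If $S=\{A,A'\}$, then the expansion $(s-t)^2=s^2-2st+t^2$ gives
\[
\bigl|\det(t_{ij}^2)_{i\in A,\,j\in A'}\bigr|=2y_S .
\]
This determinant is a signed sum of the six nonnegative numbers $x_M$ for which $M$ joins $A$ to $A'$, with three signs of each kind.
By Cauchy--Schwarz, $4y_S^2$ is at most three times the sum of the squares of these six numbers.
Every matching joins the two triples of exactly four splittings.
Hence $\sum_Sy_S^2\le3\sum_Mx_M^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}(2)]
Let $G$ be the polarization of $IJ^6$. It is a $20$-linear form and satisfies (i).

For (ii) we use G\r{a}rding's theory \cite{Garding59}.
A form $F$ with $F(E)>0$ is hyperbolic with respect to $E$ if $s\mapsto F(Y+sE)$ has only real roots for every $Y$.
Its open cone $\Gamma$ consists of the $Y$ for which all these roots are negative.
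The form $F$ is positive on $\Gamma$ and hyperbolic with respect to every point of $\Gamma$.
Its derivative in a direction from $\Gamma$ is again hyperbolic with respect to $E$, with a cone containing $\Gamma$.
A hyperbolic quadratic form has positive index one.

The form $\det(Y)^7$ on real symmetric $3\times3$ matrices is hyperbolic, and its cone is the positive definite cone.
Let $\widetilde Q$ be its polarization.
For $\nu\in V$, put $Y(\nu)\coloneqq(a_{i+j})_{0\le i,j\le2}$. This matrix is positive definite when $\nu\in\cC$.
Set
\[
Z\coloneqq\begin{pmatrix}0&0&-2\\0&1&0\\-2&0&0\end{pmatrix}.
\]
A direct expansion gives $\det(Y(\nu)+sZ)=J+sI-4s^3$. Therefore
\begin{equation}\label{eq:expansion}
\det(Y(\nu)+sZ)^7=J^7+7s\,IJ^6+21s^2I^2J^5+7s^3J^4(5I^3-4J^2)+O(s^4).
\end{equation}
In particular, $G(\nu_1,\dots,\nu_{20})$ is a positive multiple of $\widetilde Q(Z,Y(\nu_1),\dots,Y(\nu_{20}))$.

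Fix $\nu,\nu_3,\dots,\nu_{20}\in\cC$ and put $E\coloneqq Y(\nu)$. The cubic form
\[
F_3(Y)\coloneqq\widetilde Q\bigl(Y,Y,Y,Y(\nu_3),\dots,Y(\nu_{20})\bigr)
\]
is hyperbolic with respect to $E$.
For $0\le j\le3$, the coefficient of $s^{3-j}$ in $F_3(Z+sE)$ is a positive multiple of a value on $\cC$ of the polarized coefficient of $s^j$ in \eqref{eq:expansion}.
By Lemma~\ref{lem:admissible}, all four coefficients are nonnegative, and the leading one is positive.
So $F_3(Z+sE)$ has no positive root. This means that $Z+sE$ lies in the open cone of $F_3$ for every $s>0$.
The derivative of $F_3$ in the direction $Z+sE$ thus has positive index one.
Letting $s\to0$ and restricting to $Y(V)$, we obtain (ii).

By Lemma~\ref{lem:sigma} and Proposition~\ref{prop:leading}(2), $\kappa$ is the lexicographically largest exponent of the leading form $G$.
For the lexicographic order with $a_4>\dots>a_0$, the largest monomials of $I$ and $J$ are $a_4a_0$ and $a_4a_2a_0$.
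So the largest monomial of $IJ^6$ is $a_4^7a_2^6a_0^7$, and the growth profile is $(7,6,7)$.
Hence $k=4$ and $\plov=7+18+35=60$.
\end{proof}

\begin{thebibliography}{DLOZ22}

\bibitem[AVdB90]{AVdB90}
M.~Artin and M.~Van~den Bergh, \emph{Twisted homogeneous coordinate rings}, J. Algebra \textbf{133} (1990), no.~2, 249--271.

\bibitem[BH20]{BH20}
P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), no.~3, 821--891.

\bibitem[CPR21]{CPR21}
S.~Cantat and O.~Paris-Romaskevich, \emph{Automorphisms of compact K\"ahler manifolds with slow dynamics}, Trans. Amer. Math. Soc. \textbf{374} (2021), no.~2, 1351--1389.

\bibitem[DLOZ22]{DLOZ22}
T.-C. Dinh, H.-Y. Lin, K.~Oguiso, and D.-Q. Zhang, \emph{Zero entropy automorphisms of compact K\"ahler manifolds and dynamical filtrations}, Geom. Funct. Anal. \textbf{32} (2022), no.~3, 568--594.

\bibitem[Gar59]{Garding59}
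L.~G\r{a}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem[HJ25]{HJ25}
F.~Hu and C.~Jiang, \emph{An upper bound for polynomial volume growth of automorphisms of zero entropy}, Peking Math. J. (2025), arXiv:2408.15804.

\bibitem[HJ26a]{HJ26a}
F.~Hu and C.~Jiang, \emph{A lower bound for polynomial volume growth of automorphisms of zero entropy}, preprint (2026), arXiv:2604.21398.

\bibitem[HJ26b]{HJ26b}
F.~Hu and C.~Jiang, \emph{Uniform Tur\'an estimates and sharp bounds for degree and mixed orbit growth}, preprint (2026), arXiv:2609.29877.

\bibitem[Hu24]{Hu24}
F.~Hu, \emph{Polynomial volume growth of quasi-unipotent automorphisms of abelian varieties (with an appendix in collaboration with Chen Jiang)}, Int. Math. Res. Not. IMRN (2024), no.~8, 6374--6399.

\bibitem[Hu26]{Hu26}
F.~Hu, \emph{Degree growth of rational and meromorphic self-maps}, preprint (2026), arXiv:2610.18094.

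\bibitem[Kee00]{Keeler00}
D.~S. Keeler, \emph{Criteria for $\sigma$-ampleness}, J. Amer. Math. Soc. \textbf{13} (2000), no.~3, 517--532.

\bibitem[LOZ25]{LOZ25}
H.-Y. Lin, K.~Oguiso, and D.-Q. Zhang, \emph{Polynomial log-volume growth and the GK-dimensions of twisted homogeneous coordinate rings}, J. Noncommut. Geom. \textbf{19} (2025), no.~2, 451--493.

\bibitem[Xia15]{Xiao15}
J.~Xiao, \emph{Weak transcendental holomorphic Morse inequalities on compact K\"ahler manifolds}, Ann. Inst. Fourier (Grenoble) \textbf{65} (2015), no.~3, 1367--1379.

\end{thebibliography}

\end{document}
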